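\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rmax}{\operatorname{max}\nolimits}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Lelong components of parabolic currents:\\[2mm]
an elementary proof of coisotropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

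\begin{quote}\small
{\bf Abstract}\\
Let $\eta$ be a closed, positive $(1,1)$-current on a hyperk\"ahler
manifold, with nef cohomology class of square zero. A theorem of
Verbitsky says that the maximal Lelong components of $\eta$ are
coisotropic. We deduce it from the three circles theorem and Stokes'
formula, together with Fujiki's formula and the analyticity of Lelong
sets. The proof needs neither Demailly's regularization theorem nor
products of singular currents.
\end{quote}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Hyperk\"ahler manifolds and parabolic classes}

\begin{definition}
In this paper, a {\bf hyperk\"ahler manifold} is a compact K\"ahler
manifold $M$ with $H^1(M)=0$ such that $H^{2,0}(M)$ is spanned by a
holomorphic symplectic form $\Omega$. We write $\dim_\C M=2n$.
\end{definition}

\begin{theorem}[Fujiki, \cite{F}]
The space $H^2(M)$ carries a non-degenerate rational quadratic form
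$q$, the {\bf Bogomolov-Beauville-Fujiki form}, such that
\begin{equation}\label{fujiki}
\int_M a^{2n}=\mu\, q(a,a)^n
\end{equation}
for all $a\in H^2(M,\C)$ and a constant $\mu>0$. \qed
\end{theorem}

\begin{definition}
A real $(1,1)$-class $\alpha$ is {\bf nef} if it is a limit of
K\"ahler classes, and {\bf parabolic} if $q(\alpha,\alpha)=0$.
A subvariety $Z\subset M$ is {\bf coisotropic} if, at each smooth
point, $T_xZ$ contains its $\Omega$-orthogonal complement.
\end{definition}

\subsection{Lelong numbers and coisotropic subvarieties}

Put $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. A closed,
positive $(1,1)$-current is locally of the form $\eta=dd^cu$, with $u$
plurisubharmonic. Its {\bf Lelong number} at $x$ is
\[
\nu_x(\eta)=\lim_{r\to0}\frac{\max_{|y-x|\leq r}u(y)}{\log r}.
\]
For $\lambda>0$, the {\bf Lelong set}
$F_\lambda=\{x\mid\nu_x(\eta)\geq\lambda\}$ is a proper analytic
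subset (Siu, \cite{S}).

\begin{definition}
A {\bf Lelong component} is an irreducible component of some
$F_\lambda$. It is {\bf maximal} if no other Lelong component
contains it.
\end{definition}

Each Lelong component lies in a maximal one. Maximal components may
have different dimensions, and their union may be dense. Our aim is to
prove the main result of \cite{V1} (Theorem 3.13 and Proposition 3.17
there).

\begin{theorem}\label{main}
Let $\eta$ be a closed, positive $(1,1)$-current on a hyperk\"ahler
manifold $M$ of dimension $2n$, with $[\eta]$ nef and parabolic. Let
$Z$ be a maximal Lelong component of $\eta$, of codimension $p$. Then
\begin{description}
\item[(i)] $p\leq n$;
\item[(ii)] $Z$ is coisotropic;
\item[(iii)] $[\eta]^{n-p+1}\wedge[Z]=0$ in the cohomology of $M$.
\end{description}
\end{theorem}

In \cite{V1} the current is assumed to be a limit of smooth, closed,
positive forms, and $Z$ is also shown to be ``dominated'' by $\eta$.
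We obtain both properties in Corollary \ref{dominated}.

\begin{remark}
Maximality is a hypothesis of \cite[Theorem 3.13]{V1}. It is not
repeated in the abstract or in Corollary 3.19 of that paper, but it is
needed there too. If $\eta$ is the integration current of a nodal
fiber of an elliptic K3 surface, then $F_2$ is the node, and a point
is not coisotropic.
\end{remark}

\subsection{Earlier proofs and the present argument}

The proof in \cite{V1} starts from Demailly's approximation by
currents with logarithmic poles \cite{D1}, which rests on the
Ohsawa-Takegoshi theorem. It then uses a multivalued product of nef
currents, Demailly's intersection theory, Siu's decomposition, and the
structure of the algebra generated by $H^2(M)$. H\"oring, Lazi\'c and
Lehn \cite[Section 8]{HLL}, following the work of Liu and Matsumura on
fourfolds \cite{LM}, gave another proof for the components of largest
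dimension. It goes through the regularization and the
self-intersection inequality of \cite{D1}. Su and Vu \cite{SV} bounded
the volumes of all maximal components, using Demailly's approximation,
density currents and relative non-pluripolar products. Their bound is
a sharper form of the case $\Theta=\omega^{m-p}$ of
Theorem \ref{inequality} below.

All these arguments pass through singular approximations of $\eta$.
We work with smooth K\"ahler forms instead. In each chart, we replace
the potential of $\eta$ by its maximum over balls of radius $\delta$.
Near points with positive Lelong number, the results in different
charts need not be close. However, they are close wherever they lie
above the level $c\log\delta$, with $c$ small, and nefness allows us
to cut off everything below this level (Lemma \ref{smoothing}).
Stokes' formula on slices transversal to $Z$ then shows that the
$p$-th powers of the resulting forms concentrate on $Z$.

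The gluing is Richberg's \cite{R}. B\l ocki and Ko\l odziej \cite{BK}
combined it with convexity in $\log\delta$ to regularize potentials
whose Lelong numbers vanish. What we add is the cut-off, which removes
this restriction; it is a crude substitute for Kiselman's attenuation
of singularities \cite{K}. The slice estimate is the comparison
argument of Bedford-Taylor and Demailly (see \cite[Chapter III]{D2}),
in the spirit of the mass concentration of \cite{DP}. The use of
slices, and of the test forms $\Omega^k\wedge\bar\Omega^k$, comes from
\cite{V1}.

The motivation of \cite{V1} was the SYZ conjecture, which asserts that
parabolic nef line bundles are semiample. Proofs of it have recently
appeared in the preprints \cite{EM} and \cite{O}. We do not use them,
and Theorem \ref{main} applies to irrational classes as well.

\section{Preliminary results}

\subsection{Products with a parabolic class}

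\begin{claim}\label{vanishing}
Let $\alpha$ be a parabolic class on a hyperk\"ahler manifold. A
product of $2n$ classes in $H^2(M,\C)$ vanishes if at least $n+1$ of
them lie in $P:=\C\alpha+\C[\Omega]$.
\end{claim}

\begin{proof}
Comparing Hodge types, we get
$\int_M(s\alpha+t\Omega)^{2n}=s^{2n}\int_M\alpha^{2n}=0$. Hence $q$
vanishes on $P$. For $a\in P$ and any $b$, the polynomial
$\int_M(ta+b)^{2n}=\mu\big(2t\,q(a,b)+q(b,b)\big)^n$ has degree at
most $n$ in $t$. Therefore $a^{n+1}b^{n-1}=0$. Now polarize in $a$
and in $b$.
\end{proof}

\subsection{Positive forms and plurisubharmonic functions}
\label{standard}

A smooth real $(d,d)$-form is {\bf weakly positive} if its restriction
to each $d$-dimensional complex tangent subspace is non-negative. Its
product with a complementary power of a K\"ahler form is then
non-negative. A current is {\bf strongly positive} if it is
non-negative on weakly positive forms. Such currents have measure
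coefficients, and those of bounded mass on a compact K\"ahler manifold
form a weakly compact, metrizable set \cite[III.1]{D2}.

We use two elementary facts from \cite[I.5]{D2}.

\smallskip\noindent
{\bf Three circles theorem.} If $u$ is plurisubharmonic, then
$\max_{|y-x|\leq r}u(y)$ is a convex function of $\log r$.

\smallskip\noindent
{\bf Regularized maximum.} For $\tau>0$ there is a smooth symmetric
function $\rmax_\tau$ of any finite number of real arguments, with
$\max\leq\rmax_\tau\leq\max+\tau$ and $\rmax_\tau(t)=t$. An argument
which is at least $2\tau$ below another one can be deleted without
changing the value. If smooth functions $f_j$ satisfy
$\beta+dd^cf_j\geq0$ for a $(1,1)$-form $\beta$, then so does
$\rmax_\tau(f_1,\dots,f_k)$.

\section{Subvarieties dominated by a nef class}

In Subsections \ref{sub-smoothing}--\ref{sub-domination},
$(M,\omega)$ is any compact K\"ahler manifold, $m=\dim_\C M$, and
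$\eta$ is a closed, positive $(1,1)$-current with nef class. We write
$\eta=\theta+dd^c\phi$, where $\theta$ is smooth and $\phi$ is upper
semicontinuous and quasi-plurisubharmonic.

\subsection{Smoothing with a cut-off}\label{sub-smoothing}

Choose finitely many coordinate balls of radius 4 such that the
concentric balls $V_i$ of radius 1 cover $M$. Let $U_i$ be the
concentric ball of radius 2. In the $i$-th chart write
$\theta=dd^ch_i$, and for $x$ near $\overline U_i$ and $0<r\leq1$ put
\[
\phi_i(x,r):=\max_{|y-x|\leq r}(\phi+h_i)(y)-h_i(x).
\]
This function is convex in $\log r$, hence continuous in $r<1$. It is
then continuous in $x$, because a ball moved by a distance $t$ lies
between the balls of radii $r\pm t$. As a continuous supremum of
translates of $\phi+h_i$, the function $\phi_i(\cdot,r)+h_i$ is
plurisubharmonic. Subtracting a constant from $\phi$, we may assume
that $\phi_i(\cdot,1)\leq0$ on $U_i$. Convexity then gives
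\begin{equation}\label{monotone}
\frac{\phi_i(x,r)}{\log r}\ \text{ decreases to }\ \nu_x(\eta)
\ \text{ as }\ r\downarrow0.
\end{equation}

\begin{lemma}\label{smoothing}
Let $\epsilon>0$, and let $c>0$ be sufficiently small. For all small
$\delta>0$ there is a smooth function $\psi_\delta$ on $M$ such that
$\eta_\delta:=\theta+\epsilon\omega+dd^c\psi_\delta$ is K\"ahler, and
on each $U_i$
\begin{equation}\label{bounds}
\phi_i(\cdot,\delta)\leq\psi_\delta\leq
\max\big(\phi_i(\cdot,\delta)+\epsilon,\ c\log\delta+C\big),
\end{equation}
with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
Fix $K>1$ such that, for $x\in U_i\cap U_j$ and small $\delta$, the
$\delta$-ball about $x$ in the $j$-th chart lies in the $K\delta$-ball
in the $i$-th chart. Then
$\phi_j(x,\delta)\leq\phi_i(x,K\delta)+O(\delta)$, uniformly in $x$.
By \eqref{monotone},
\[
\phi_i(x,K\delta)\leq
\Big(1+\frac{\log K}{\log\delta}\Big)\phi_i(x,\delta)
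\leq\max\big(\phi_i(x,\delta),\,c\log\delta\big)+c\log K.
\]
For the second inequality, first replace $\phi_i(x,\delta)$ by the
maximum, and then use that the maximum is at least $c\log\delta$.

Convolving $\phi_j(\cdot,\delta)+h_j$ with a narrow radial kernel and
subtracting $h_j$, we get a smooth function $v_j$ on $U_j$ with
$\theta+dd^cv_j\geq0$ and
$0\leq v_j-\phi_j(\cdot,\delta)\leq\delta$. Put $A=\log K+2$. For
small $\delta$, the inequalities above give
\begin{equation}\label{overlap}
v_j+c\leq\max\big(\phi_i(\cdot,\delta),\,c\log\delta\big)+Ac
\quad\text{on } U_i\cap U_j.
\end{equation}

Take smooth functions $0\leq\chi_j\leq1$ with compact support in
$U_j$, equal to 1 on $V_j$. Let $c$ be so small that
$2Ac\leq\epsilon$ and $\frac\epsilon2\omega+Ac\,dd^c\chi_j\geq0$ for
all $j$. Since $[\eta]$ is nef, there is a smooth function
$g\geq\epsilon$ with $\theta+\frac\epsilon2\omega+dd^cg\geq0$. Define
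$\psi_\delta(x)$ as $\rmax_{c/2}$ of the numbers
\[
g(x)+c\log\delta\qquad\text{and}\qquad
v_j(x)+Ac\,\chi_j(x)\quad(\text{for all } U_j\ni x).
\]
Near a point of $\partial U_j\cap V_i$ we have $\chi_j=0$ and
$\chi_i=1$. By \eqref{overlap}, the $j$-th argument is there at least
$c$ below $\max(v_i+Ac,\ g+c\log\delta)$, so it can be deleted.
Hence $\psi_\delta$ is smooth, and
$\theta+\frac\epsilon2\omega+dd^c\psi_\delta\geq0$. The lower bound in
\eqref{bounds} holds because $\psi_\delta\geq v_i$, and the upper
bound follows from \eqref{overlap}.
\end{proof}

\subsection{The mass on a transversal slice}

\begin{lemma}\label{slice}
Let $\eta_\delta$ be as in Lemma \ref{smoothing}, and let
$\gamma\geq c$. Let $N\subset M$ be a locally closed complex
submanifold of dimension $p\geq1$. Suppose that $x$ is an isolated
point of $N\cap F_\lambda$ for every $0<\lambda\leq\gamma$. Then
\[
\liminf_{\delta\to0}\int_N\eta_\delta^p\geq\gamma^p.
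\]
\end{lemma}

\begin{proof}
Shrink $N$ to a ball contained in some $U_i$, with a coordinate $z$
centered at $x$. On $N$ we have $\eta_\delta=dd^cu$ with
$u=\psi_\delta+h$, where $h\geq2$ is smooth, bounded and independent
of $\delta$. Fix $0<b<\gamma$, and choose $\lambda>0$ with
\begin{equation}\label{exponents}
\lambda+bc/\gamma<c.
\end{equation}
Choose a sphere $S=\{|z|=r\}\subset N$ with $r<1$ which misses
$F_\lambda$. Put $s=\delta^{c/\gamma}\geq\delta$. For small $\delta$,
\begin{equation}\label{two}
u\geq\lambda\log\delta+2\ \text{ on } S,\qquad
u\leq c\log\delta+O(1)\ \text{ on } \{|z|\leq s\}.
\end{equation}
Both estimates come from \eqref{monotone} and \eqref{bounds}. For the
first, the open sets $\{\phi_i(\cdot,\delta)>\lambda\log\delta\}$
increase as $\delta\downarrow0$ and cover the compact set $S$. For the
second, the $\delta$-ball about a point of $\{|z|\leq s\}$ lies in a
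ball of radius $O(s)$ about $x$. As $\nu_x(\eta)\geq\gamma$, at such a
point $\phi_i(\cdot,\delta)\leq\gamma\log s+O(1)=c\log\delta+O(1)$.

Let $\ell$ be a smooth plurisubharmonic function on $\C^p$ equal to
$\log|z|$ for $|z|\geq1$, so that $\int_{|z|\leq1}(dd^c\ell)^p=1$. Put
\[
v=b\,\ell(z/s)+b\log s+\lambda\log\delta.
\]
On $S$ we have $v=b\log r+\lambda\log\delta<u-2$. On $\{|z|\leq s\}$
we have $v=(\lambda+bc/\gamma)\log\delta+O(1)$, which exceeds $u+2$
for small $\delta$, by \eqref{exponents} and \eqref{two}. Thus the
smooth plurisubharmonic function $\rmax_1(u,v)$ equals $u$ near $S$
and $v$ on $\{|z|\leq s\}$. By Stokes' formula,
\[
\int_{|z|\leq r}(dd^cu)^p
=\int_{|z|\leq r}\big(dd^c\rmax_1(u,v)\big)^p
\geq\int_{|z|\leq s}(dd^cv)^p=b^p.
\]
Since $b<\gamma$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Domination of maximal Lelong components}
\label{sub-domination}

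\begin{theorem}\label{inequality}
Let $Z$ be a maximal Lelong component of $\eta$, of codimension $p$,
and $\gamma:=\inf_{x\in Z}\nu_x(\eta)>0$. Then every closed, weakly
positive $(m-p,m-p)$-form $\Theta$ satisfies
\[
\int_M[\eta]^p\wedge\Theta\geq\gamma^p\int_Z\Theta.
\]
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ and apply Lemma \ref{smoothing} with $c\leq\gamma$.
The forms $\eta_\delta^p$ lie in the class
$([\eta]+\epsilon[\omega])^p$, so they have constant mass. Along some
sequence $\delta\to0$, they converge to a closed, strongly positive
current $\rho_\epsilon$ in this class. We show that
\begin{equation}\label{rho}
\int_M\rho_\epsilon\wedge\Theta\geq\gamma^p\int_Z\Theta
\end{equation}
for every weakly positive $\Theta$, closed or not. The theorem follows
by letting $\epsilon\to0$.

The measure $\rho_\epsilon\wedge\Theta$ is non-negative, and the
integral over $Z$ is taken over its smooth part. Using a partition of
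unity, we may therefore assume that $\Theta$ has compact support in a
chart with coordinates $(z,w)\in\C^p\times\C^{m-p}$, in which
$Z=\{z=0\}$. Write $\Theta=f\,dV(w)+\Theta'$, where $dV(w)$ is the
Euclidean volume form in $w$, $f\geq0$, and each term of $\Theta'$
contains some $dz_j$ or $d\bar z_j$. Let $\chi_t=\chi(z/t)$, where
$0\leq\chi\leq1$ is smooth with compact support and $\chi(0)=1$.

The part $\Theta'$ contributes nothing as $t\to0$. Indeed,
$\rho_\epsilon$ is closed, so for any test form $\beta$
\[
\int\chi_t\,\rho_\epsilon\wedge dz_j\wedge\beta
=-\int\rho_\epsilon\wedge z_j\,d(\chi_t\beta).
\]
The forms $z_j\,d(\chi_t\beta)$ are uniformly bounded and tend to 0 at
every point, so the integral tends to 0 by dominated convergence. The
same holds for $\bar z_j$.

By maximality, $Z$ is an irreducible component of $F_{\gamma/k}$ for
each $k=1,2,\dots$ The other components of these sets meet $Z$ in a
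set of measure zero. Hence, for almost all $w$, Lemma \ref{slice}
applies to every neighborhood of $(0,w)$ in the slice $N_w$ on which
$w$ is constant. By Fubini's theorem and Fatou's lemma,
\[
\int\chi_tf\,\rho_\epsilon\wedge dV(w)
=\lim_\delta\int\Big(\int_{N_w}\chi_tf\,\eta_\delta^p\Big)dV(w)
\geq\gamma^p\int f(0,w)\,dV(w).
\]
The last integral is $\int_Z\Theta$. Since
$\int\rho_\epsilon\wedge\Theta\geq\int\chi_t\,\rho_\epsilon\wedge\Theta$,
we obtain \eqref{rho} as $t\to0$.
\end{proof}

The next statement says that $\eta$ is a nef current which dominates
$[Z]$, in the sense of \cite{V1}. It is not needed for
Theorem \ref{main}.

\begin{corollary}\label{dominated}
There are K\"ahler forms $\kappa_k\to\eta$ such that $\kappa_k^p$
converges to a current $\rho$ with $\rho-\gamma^p[Z]$ strongly
positive.
\end{corollary}

\begin{proof}
As $\delta\downarrow0$, the two bounds in \eqref{bounds} decrease to
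$\phi$ and $\phi+\epsilon$. Hence
$\|\psi_\delta-\phi\|_{L^1}\leq2\epsilon\operatorname{Vol}(M)$ for
small $\delta$. For $\epsilon=1/k$, take $\kappa_k=\eta_\delta$ with
such a $\delta$, and with $\eta_\delta^p$ within $1/k$ of
$\rho_\epsilon$ in a fixed metric for the weak topology. Pass to a
subsequence on which $\kappa_k^p$ converges, and use \eqref{rho}.
\end{proof}

\subsection{Coisotropic subvarieties of hyperk\"ahler manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{inequality} to three choices of $\Theta$, and
compute the left-hand side by Claim \ref{vanishing}.

(i) If $p>n$, take $\Theta=\omega^{2n-p}$. The left-hand side vanishes
and the right-hand side is positive, a contradiction.

(ii) On $T_xZ$, the form $\Omega$ has rank at least $2n-2p$, with
equality exactly when $T_xZ$ is coisotropic. So we have to show that
$\Omega^{n-p+1}|_Z=0$. For $p=1$ this holds for dimension reasons. For
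$p\geq2$, take
\[
\Theta=\Omega^{n-p+1}\wedge\bar\Omega^{n-p+1}\wedge\omega^{p-2}.
\]
On any complex subspace $W$ of dimension $2n-p$, this form is a
positive multiple of $\big|\Omega^{n-p+1}|_W\big|^2$ times the volume
form. In particular, it is weakly positive. The product
$[\eta]^p\wedge[\Theta]$ has $n+1$ factors in $P$, so it vanishes.
Therefore $\int_Z\Theta=0$, and $\Omega^{n-p+1}|_Z=0$.

(iii) Take $\Theta=\kappa^{n-p+1}\wedge\omega^{n-1}$, with $\kappa$ a
K\"ahler form, and let $[\kappa]\to[\eta]$. The left-hand side tends
to $\int_M[\eta]^{n+1}\wedge\omega^{n-1}=0$. Thus the mass of the
positive current $\kappa^{n-p+1}\wedge[Z]$ tends to 0, and so does its
cohomology class.
\end{proof}

\begin{remark}
In \cite{V1}, (iii) is proved in this sense and written as
$[\eta]^{n-p+1}|_Z=0$. The vanishing in $H^*(Z,\R)$, stated in
\cite{HLL}, follows formally. An embedded resolution
$\pi:\tilde Z\to Z$ has a K\"ahler class $\tilde\omega$ such that
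$\pi^*[\omega]-\tilde\omega$ is the class of an effective
$\R$-divisor. Products of nef classes are non-negative on such a
divisor. Replacing one factor at a time, we get
\[
0\leq\int_{\tilde Z}\pi^*[\eta]^{n-p+1}\wedge\tilde\omega^{n-1}
\leq\int_Z[\eta]^{n-p+1}\wedge\omega^{n-1}=0.
\]
The mass argument above gives $\pi^*[\eta]^{n-p+1}=0$. Finally, a
class on $M$ which vanishes on $\tilde Z$ vanishes on $Z$, by mixed
Hodge theory \cite[Lemma 2.9]{HLL}.
\end{remark}

The two applications given in \cite{V1} follow as they do there, from
the same outside results. A hyperk\"ahler manifold is {\bf generic}
if, for some hyperk\"ahler metric, all its integral $(k,k)$-classes
are invariant under the unit quaternions.

\begin{corollary}
On a generic hyperk\"ahler manifold, a closed, positive current with
parabolic nef class has no positive Lelong numbers.
\end{corollary}

\begin{proof}
On such a manifold, $\Omega$ is non-degenerate on the smooth part of
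every subvariety \cite{V3}. Hence no proper subvariety is coisotropic,
and Theorem \ref{main} leaves no room for a maximal Lelong component.
\end{proof}

\begin{corollary}
Let $M$ be a hyperk\"ahler manifold such that $\Pic(M)\cong\Z$ is
generated by a line bundle $L$ with parabolic class. Then $M$ contains
a non-empty, proper coisotropic subvariety.
\end{corollary}

\begin{proof}
The class of any curve is $q$-dual to a rational $(1,1)$-class, that
is, to a multiple of $c_1(L)$. So $L$ has degree 0 on all curves. A
class in the closure of the positive cone which is non-negative on all
rational curves is nef \cite[Proposition 3.2]{H}. Replacing $L$ by its
dual if necessary, we may therefore assume that $L$ is nef. By weak
compactness, $c_1(L)$ contains a closed, positive current $\eta$.

If $\eta$ has a positive Lelong number, Theorem \ref{main} applies.
Otherwise we use \cite[Theorem 4.1]{V2}: when the class of a parabolic
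nef line bundle contains a closed, positive current with vanishing
Lelong numbers, some positive power of the bundle has a non-zero
section. Since $L$ is not torsion, this section vanishes on a
non-empty divisor, and divisors are coisotropic.
\end{proof}

\end{document}
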